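\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Hanlon's Conjecture for Almost All Coefficients of Jack Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\hk}{hk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Hanlon conjectured in 1988 that the Jack polynomial $J_{\lambda}$ is
obtained from Young's sum over pairs of row and column permutations by
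inserting a power of $\alpha$ in each term. This is one assertion for
each power-sum coefficient. We consider large diagrams with $n$ cells
which contain a square of side proportional to $\sqrt{n}$ and have no
very long row or column. For these we prove the assertion for every
cycle type without long cycles, and for every cycle type moving at least
$n^{3/4+\eps}$ points. For almost every $\lambda$, we obtain it for all
but at most $\exp(n^{1/4+\eps})$ coefficients. The full conjecture
remains open.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $\lambda$ be a partition of $n$, and let $\Row(\lambda)$ and
$\Col(\lambda)$ be the groups of permutations of its cells which
preserve each row and each column, respectively. Hanlon \cite{Han88}
conjectured that the integral form Jack polynomial can be written
\begin{equation}\label{e:Hanlon}
J_{\lambda}=\sum_{\sigma\in\Row(\lambda)}\ \sum_{\tau\in\Col(\lambda)}
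\sgn(\tau)\,\alpha^{w(\sigma,\tau)}\,p_{\type(\sigma\tau)}
\end{equation}
for some function $w$ with non-negative integer values. At $\alpha=1$
this is the character formula that comes from Young symmetrizers; see
\cite[Prop.~5]{FeSn11a}. Hanlon proved his conjecture for hooks.

Several related expansions have been found since. F\'eray and \'Sniady
\cite{FeSn11b} gave an analog for $\alpha=2$, as a sum over maps on
surfaces which need not be orientable. Haglund and Wilson \cite{HaWi}
derived a power-sum expansion from the formula of Knop and Sahi
\cite{KnSa97}, and proposed it as a way to approach \eqref{e:Hanlon}.
Ben Dali and Do{\l}\c{e}ga \cite{BDD} obtained an expansion for all
$\alpha$ in terms of possibly non-orientable maps, in which a cell may
be used several times. Ben Dali \cite{BD} eliminated the repeated cells
when $\lambda$ has two columns. None of these results gives
\eqref{e:Hanlon}, whose difficulty is that it allows so few terms.

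We say that the conjecture {\it holds at $(\lambda,\mu)$} if $w$ can be
defined on the pairs with $\type(\sigma\tau)=\mu$ so that the
coefficients of $p_{\mu}$ on the two sides of \eqref{e:Hanlon} agree.
These conditions are independent for different $\mu$. Our main result,
Theorem~\ref{t:main}, establishes nearly all of them for diagrams of
roughly equal height and width. Its scope is as follows.

(i) Let $\lambda$ be random, under either the uniform or the Plancherel
measure. With probability tending to $1$, the conjecture holds at
$(\lambda,\mu)$ for all but at most $\exp(n^{1/4+\eps})$ partitions
$\mu$, out of more than $\exp(2\sqrt{n})$. The cases covered include all
cycle types of derangements and of involutions.

(ii) The conjecture at $(\lambda,\mu)$ is equivalent to an inequality.
The theorem covers cases in which the two sides of that inequality are
asymptotically equal, so that their leading terms do not decide it.

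(iii) When $\mu$ has no large parts and at least $n-n^{1-\eps}$ parts
equal to $1$, the proof shows that the coefficient of $p_{\mu}$ in
$J_{\lambda}$ is a polynomial in $\alpha$ whose coefficients strictly
alternate in sign.

(iv) We fall short of the full conjecture in two ways. We do not treat
thin diagrams. For the diagrams that we do treat, we miss the cycle
types which move fewer than $n^{3/4+\eps}$ points and have long cycles
of total length positive but less than $n^{1/2+\eps}$.

Our notation for symmetric functions is that of \cite{Mac95}. The cell
$(i,j)$ of $\lambda$, where $1\leq j\leq\lambda_{i}$, lies in row $i$
and column $j$. A {\it line} is a row or a column. We write
\[
J_{\lambda}=\sum_{\mu}\theta^{\lambda}_{\mu}(\alpha)\,p_{\mu},\qquad
L=\max(\lambda_{1},\lambda'_{1}),
\]
with the normalization $\theta^{\lambda}_{(1^{n})}=1$.

The inequality and the main theorem are stated in \S\ref{inequality}.
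The proof plays two expansions of $J_{\lambda}$ against each other. The
first (\S\ref{forests}) comes from non-attacking fillings. It is
imprecise, but it bounds the correlations among any number of cycles.
The second (\S\ref{maps}) is a sum over maps, which we use only for one
or two cycles. In \S\ref{short} we combine them to show that short
cycles repel each other more strongly in $J_{\lambda}$ than they do in
the count of pairs $(\sigma,\tau)$. The remaining cases need a large
supply of such pairs, which we build from Latin squares in
\S\ref{Latin}. The theorem is proved in \S\ref{proof}, and (i)--(iii)
are deduced in \S\ref{consequences}.

\section{The inequality}
\label{inequality}

For a polynomial $f$ in one variable, let $\|f\|$ be the sum of the
absolute values of its coefficients. Let $N^{\lambda}_{\mu}$ be the
number of pairs $(\sigma,\tau)\in\Row(\lambda)\times\Col(\lambda)$ with
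$\type(\sigma\tau)=\mu$. We have $\theta^{\lambda}_{\mu}\in\ZZ[\alpha]$,
as can be seen from Proposition~\ref{p:forests} below.

\begin{lemma}\label{l:equivalence}
Hanlon's conjecture holds at $(\lambda,\mu)$ if and only if
$\|\theta^{\lambda}_{\mu}\|\leq N^{\lambda}_{\mu}$.
\end{lemma}

\begin{proof}
Necessity is clear. Let $N^{+}$ and $N^{-}$ count the pairs of type
$\mu$ with $\tau$ even and odd. Let $c^{+}$ and $-c^{-}$ be the sums of
the positive and the negative coefficients of $\theta^{\lambda}_{\mu}$.
The case $\alpha=1$ of \eqref{e:Hanlon} gives $N^{+}-c^{+}=N^{-}-c^{-}$,
and the inequality says that this number is non-negative. Use $c^{+}$
even pairs and $c^{-}$ odd pairs to produce the terms of
$\theta^{\lambda}_{\mu}$. Put $w=0$ on the others, which then cancel.
\end{proof}

For example,
\[
J_{(2,2)}=p_{1}^{4}+2(\alpha-1)p_{2}p_{1}^{2}
+(\alpha^{2}+\alpha+1)p_{2}^{2}-4\alpha\,p_{3}p_{1}
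+(\alpha-\alpha^{2})p_{4}.
\]
The norms are $1,4,3,4,2$, and the numbers of pairs are $1,4,3,4,4$.

\begin{thm}\label{t:main}
For every $\eps\in(0,\frac14)$ there is a $\delta>0$ with the following
property. Let $\lambda$ be a partition of $n$ which contains a square of
side at least $\eps\sqrt{n}$, and suppose that
$\lambda_{1},\lambda'_{1}\leq B\sqrt{n}$. Let $K$ be an integer with
\begin{equation}\label{e:K}
K\geq 1/\delta,\qquad (BK)^{K}\leq n^{\delta}.
\end{equation}
Then Hanlon's conjecture holds at $(\lambda,\mu)$ for every partition
$\mu$ of $n$ which satisfies at least one of these conditions:
\begin{itemize}
\item[(a)] no part of $\mu$ exceeds $K$;
\item[(b)] the parts exceeding $K$ have sum at least $n^{1/2+\eps}$;
\item[(c)] the parts exceeding $1$ have sum at least $n^{3/4+\eps}$.
\end{itemize}
\end{thm}

It is convenient to label the cycles. Let $(k_{i})_{i\in I}$ be the list
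of parts of $\mu$ greater than $1$. For $S\subseteq I$ put
$d_{S}=\sum_{i\in S}k_{i}$ and
\begin{equation}\label{e:F}
\Ch_{S}(\alpha)=\Bigl(\prod_{i\in S}k_{i}
\frac{\partial}{\partial p_{k_{i}}}\Bigr)J_{\lambda}
\Big|_{p_{1}=1,\ p_{2}=p_{3}=\cdots=0}.
\end{equation}
We change signs by setting
\[
F_{S}(a)=(-1)^{d_{S}-|S|}\Ch_{S}(-a),
\]
and abbreviate $F_{\{i\}}$ to $F_{i}$. Then
$\Ch_{I}=\zeta\,\theta^{\lambda}_{\mu}$, where
$\zeta=\prod_{k\geq2}k^{m_{k}}m_{k}!$ and $m_{k}$ is the multiplicity of
$k$ in $\mu$.

\begin{defn}\label{d:configuration}
Let $\pi$ be a permutation of a finite set $E$. A {\it configuration}
for $\pi$ is a triple $(\sigma,\tau,\phi)$, where $\sigma\tau=\pi$ and
$\phi\colon E\rightarrow\lambda$ sends each cycle of $\sigma$ into a row
and each cycle of $\tau$ into a column. It is {\it injective} if $\phi$
is. A configuration for $S\subseteq I$ is one for a fixed permutation
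with cycle lengths $(k_{i})_{i\in S}$. We denote by $M_{S}$ the number
of injective configurations for $S$.
\end{defn}

An injective configuration amounts to a row permutation and a column
permutation of a set of cells, together with a label and a root for each
cycle of their product. For $\sigma\in\Row(\lambda)$ and
$\tau\in\Col(\lambda)$, a cell fixed by $\sigma\tau$ is fixed by both
factors. Hence $M_{I}=\zeta N^{\lambda}_{\mu}$, and the inequality to be
proved is
\begin{equation}\label{e:target}
\|F_{I}\|\leq M_{I}.
\end{equation}

\section{Forest expansion and cumulants}
\label{forests}

In this section and the next, $\lambda$ is arbitrary. For $u=(i,j)$, let
$\Gamma(u)$ be the set of cells of $\lambda$ of the form $(i',j)$ with
$i'>i$, or $(i',j-1)$ with $i'<i$. Two cells {\it attack} each other if
one lies in $\Gamma$ of the other. For $j>1$ put
\[
u^{-}=(i,j-1),\qquad \hk(u)=\alpha(\lambda_{i}-j+1)+\lambda'_{j}-i.
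\]
The Knop--Sahi formula \cite{KnSa97}, in the form given by Haglund,
Haiman and Loehr \cite[\S8]{HHL05}, is
\begin{equation}\label{e:KS}
J_{\lambda}=\sum_{\kappa}x^{\kappa}
\prod_{\kappa(u)=\kappa(u^{-})}(1+\hk(u)),
\end{equation}
summed over fillings $\kappa\colon\lambda\rightarrow\ZZ_{+}$ with
distinct entries in attacking cells.

Draw an arrow of weight $-1$ from $u$ to each cell of $\Gamma(u)$, and
an arrow of weight $\hk(u)$ from $u$ to $u^{-}$. For a set $A$ of cells,
consider the trees with vertex set $A$ which are made of these arrows
and have at most one arrow leaving each cell. Let $W(A)$ be the sum,
over these trees, of the product of the weights. The following is a
variant of the expansion in \cite{HaWi}.

\begin{prop}\label{p:forests}
We have
\begin{equation}\label{e:forests}
J_{\lambda}=\sum_{\mathcal A}\ \prod_{A\in\mathcal A}W(A)\,p_{|A|},
\end{equation}
summed over set partitions $\mathcal A$ of the cells. For each cell $u$,
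\begin{equation}\label{e:W}
\sum_{A\ni u,\ |A|=k}\|W(A)\|\leq(24L)^{k-1}.
\end{equation}
\end{prop}

\begin{proof}
For an arbitrary filling $\kappa$, form the product
\[
\prod_{u}\Bigl(1+\hk(u)\,[\kappa(u)=\kappa(u^{-})]
-\sum_{v\in\Gamma(u)}[\kappa(u)=\kappa(v)]\Bigr),
\]
where brackets denote indicators and the middle term is omitted in the
first column. If $\kappa$ is non-attacking, this is its weight in
\eqref{e:KS}. Otherwise it vanishes. To see this, order the cells by
decreasing column and then by increasing row, so that arrows point to
later cells. Take the last $u$ whose entry occurs in $\Gamma(u)$. The
cells of $\Gamma(u)\cup\{u^{-}\}$ attack one another, so their entries
are distinct, and the factor for $u$ is $1-1=0$.

Now expand the product and sum over all fillings. Each term selects a
forest of arrows and requires $\kappa$ to be constant on its trees. This
gives \eqref{e:forests}.

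The weights of the arrows entering or leaving a given cell have total
norm at most $6L$. There are at most $4^{k-1}$ rooted plane trees with
$k$ vertices, and \eqref{e:W} follows.
\end{proof}

Define $G_{S}(a)$ in the same way as $F_{S}(a)$, with $\log J_{\lambda}$
in place of $J_{\lambda}$ in \eqref{e:F}. Then $F_{\emptyset}=1$,
$G_{\{i\}}=F_{i}$, and for each $i\in S$,
\begin{equation}\label{e:cumulant}
F_{S}=\sum_{i\in P\subseteq S}G_{P}\,F_{S\setminus P}.
\end{equation}
By \eqref{e:forests} and \eqref{e:cumulant}, both $F_{S}$ and $G_{S}$
have degree at most $d_{S}-|S|$. For a fixed list of cycles, the
smallness of the cumulants $G_{P}$ is the approximate factorization
property of \'Sniady \cite{Sn}. We need a bound which is uniform in $P$.
Put
\[
v_{i}=n\,(400L)^{k_{i}-1}.
\]

\begin{prop}\label{p:cumulants}
If $P\subseteq I$ has $r\geq1$ elements, then
\begin{equation}\label{e:bounds}
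\|F_{P}\|\leq\prod_{i\in P}v_{i},\qquad
\|G_{P}\|\leq\Bigl(\frac{2r}{n}\Bigr)^{r-1}\prod_{i\in P}v_{i}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{e:forests}, $\Ch_{P}$ is the sum of $\prod_{i}k_{i}W(A_{i})$
over families of disjoint sets with $|A_{i}|=k_{i}$. Drop the
disjointness and apply \eqref{e:W} to get the first bound.

For the second we use Dobrushin's inductive argument for lattice gases
(see \cite{ScSo05}). Fix $\alpha$ on the unit circle, and set
\[
p_{1}=1,\qquad p_{k}=(96L)^{1-k}\sum_{i\in P,\ k_{i}=k}y_{i}\quad(k\geq2),
\]
where $|y_{i}|\leq1/r$. For a set $D$ of cells, let $Z(D)$ be the sum
\eqref{e:forests} taken over set partitions of $D$. We claim that
$Z(D)\neq0$ and
\[
\Bigl|\frac{Z(D)}{Z(D\setminus u)}-1\Bigr|\leq\frac12
\qquad\text{for all $u\in D$}.
\]
Indeed, $Z(D)-Z(D\setminus u)$ is the sum of
$W(A)p_{|A|}Z(D\setminus A)$ over sets $A\subseteq D$ with $u\in A$ and
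$|A|\geq2$. By induction on $|D|$, we have
$|Z(D\setminus A)|\leq2^{|A|-1}|Z(D\setminus u)|$. The claim now follows
from \eqref{e:W}, because $\sum_{k\geq2}(48L)^{k-1}|p_{k}|\leq\frac12$.

Hence $\log J_{\lambda}$ is holomorphic on the polydisc
$|y_{i}|\leq1/r$, with modulus at most $n$. Cauchy's estimate for the
coefficient of $\prod_{i}y_{i}$ gives
\[
|G_{P}(a)|\leq n\,r^{r}\prod_{i\in P}k_{i}(96L)^{k_{i}-1}
\qquad\text{for $|a|=1$}.
\]
Each coefficient of $G_{P}$ obeys the same bound, and there are at most
$d_{P}-r+1\leq\prod_{i}k_{i}$ of them. Finally, $k^{2}\leq4^{k-1}$ and
$r^{r}\leq(2r)^{r-1}$.
\end{proof}

\section{Map expansion}
\label{maps}

A factorization $\sigma\tau=\pi$ is a bipartite map on an oriented
surface, with edge set $E$. The cycles of $\sigma$, $\tau$ and $\pi$ are
its white vertices, black vertices and faces. A cycle of $\pi$ of length
$k$ is a face with $2k$ sides. It contains an edge of a given white
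vertex exactly when that face has a corner at the vertex. Let
$V_{\circ}$ and $V_{\bullet}$ be the numbers of white and black
vertices. For a connected map with $d$ edges and $r$ faces, Euler's
formula says that $d-r+2-V_{\circ}-V_{\bullet}$ is twice the genus.

Given a configuration, let $E_{j}$ be the set of edges placed in rows
$j,j+1,\ldots$. Let $\sigma_{j}$ and $\tau_{j}$ be the permutations of
$E_{j}$ {\it induced} by $\sigma$ and $\tau$, that is, obtained by
deleting the other edges from their cycles. Let $t_{j}$ be the number of
cycles of $\sigma_{j}\tau_{j}$ which contain an edge placed in row $j$,
and put $t=\sum_{j}t_{j}$.

At $\alpha=1$ the next formula is the Stanley--F\'eray character formula
\cite{Fer10,FeSn11a}. See \cite{BDD} for a deformation in terms of
non-orientable maps.

\begin{prop}\label{p:maps}
Let $d=d_{S}$ and $r=|S|$. Then
$\Ch_{S}=\sum\sgn(\tau)\,\alpha^{d-t}$, summed over all configurations
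for $S$. Equivalently,
\begin{equation}\label{e:maps}
F_{S}(a)=\sum(-1)^{V_{\bullet}+t-d-r}\,a^{d-t}.
\end{equation}
\end{prop}

\begin{proof}
Recall that $J_{\lambda}=c_{\lambda}P^{(\alpha)}_{\lambda}$, where
$c_{\lambda}=\prod_{(i,j)}(\alpha(\lambda_{i}-j)+\lambda'_{j}-i+1)$. For
a symmetric series $f(z)$, let $\langle f\rangle_{\lambda}$ be
$c_{\lambda}$ times the coefficient of $P^{(1/\alpha)}_{\lambda'}(z)$ in
$f$. This can be computed in any number $m\geq\lambda_{1}$ of variables.
Write $p_{\pi}=p_{\type(\pi)}$. The dual Cauchy identity
\[
\sum_{\lambda}P^{(\alpha)}_{\lambda}(x)P^{(1/\alpha)}_{\lambda'}(z)
=\prod_{i,j}(1+x_{i}z_{j})
\]
gives $\Ch_{S}=\sgn(\pi)\langle p_{\pi}\exp p_{1}\rangle_{\lambda}$. It
therefore suffices to show, for every permutation $\pi$ of $d$ letters,
that
\begin{equation}\label{e:bracket}
\langle p_{\pi}\exp p_{1}\rangle_{\lambda}
=\sum\sgn(\sigma)\,\alpha^{d-t}.
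\end{equation}
This is clear for $\lambda=\emptyset$. We use induction on the number of
rows.

Take $m=\lambda_{1}$, and let $\bar\lambda$ be $\lambda$ without its
first row. Let $\Delta$ be the Vandermonde determinant in
$z_{1},\ldots,z_{m}$, and let $\gamma=(m-1,\ldots,1,0)$. The Sekiguchi
operator
\[
\Delta^{-1}\sum_{w\in S_{m}}\sgn(w)\,z^{w\gamma}
\prod_{j}\bigl(z_{j}\partial_{j}+\alpha(w\gamma)_{j}\bigr)
\]
has the eigenvalue $\prod_{j}(\nu_{j}+\alpha(m-j))$ on
$P^{(1/\alpha)}_{\nu}$; see \cite[Ch.~VI, \S\S3--4, Examples]{Mac95}.
This eigenvalue is zero if $\nu_{m}=0$, and is
$c_{\lambda}/c_{\bar\lambda}$ if $\nu=\lambda'$. Let $\Dcal$ be the
operator followed by division by $z_{1}\cdots z_{m}$. Since
$P_{\nu}=z_{1}\cdots z_{m}P_{\nu-(1^{m})}$ for $\nu_{m}>0$, we get
\[
\langle f\rangle_{\lambda}=\langle\Dcal f\rangle_{\bar\lambda}.
\]

If $\Phi=\sum_{j}\varphi(z_{j})$, then the definition of $\Dcal$ gives
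\begin{align*}
\exp(-\Phi)\,\Dcal\exp\Phi
&=\Delta^{-1}\prod_{j}(\varphi'(z_{j})+\alpha\partial_{j})\,\Delta\\
&=\alpha^{m}\exp(-\Phi/\alpha)\,\Delta^{-1}
\partial_{1}\cdots\partial_{m}\bigl(\Delta\exp(\Phi/\alpha)\bigr).
\end{align*}
Regard the $z_{j}$ as the eigenvalues of an $m\times m$ matrix $Z$, and
let $\partial$ be the matrix of derivatives $\partial/\partial Z_{xy}$.
By Harish-Chandra's formula for radial parts \cite{HC57}, $\det\partial$
acts on invariant functions as
$\Delta^{-1}\partial_{1}\cdots\partial_{m}\Delta$. Take
$\Phi=p_{1}+\psi$ with $\psi=\sum_{c}y_{c}\tr Z^{|c|}$, where $c$ runs
over the cycles of $\pi$. We obtain
\begin{equation}\label{e:det}
\Dcal\exp\Phi=\exp\Phi\cdot\exp(-\psi/\alpha)
\det(1+\alpha\partial)\exp(\psi/\alpha).
\end{equation}

Extract the coefficient of $\prod_{c}y_{c}$. It says that
$\exp(-p_{1})\Dcal(p_{\pi}\exp p_{1})$ is found by applying
\[
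\det(1+\alpha\partial)=\sum_{l}\frac{\alpha^{l}}{l!}
\sum_{\rho\in S_{l}}\sgn(\rho)\sum_{x_{1},\ldots,x_{l}}
\prod_{j}\frac{\partial}{\partial Z_{x_{j}x_{\rho(j)}}}
\]
to $p_{\pi}=\sum_{x}\prod_{e\in E}Z_{x(e)x(\pi e)}$, and dividing each
term by $\alpha$ once for each trace which has been differentiated.
Suppose that the factors indexed by $A\subseteq E$ are differentiated,
according to a permutation $\rho$ of $A$. The factor for $e\in A$ is
then replaced by $[x(\rho e)=x(\pi e)]$. The sum over $x$ becomes a
product of traces along the cycles of $\rho^{-1}\pi$, with the identity
matrix in the positions in $A$. Thus
\[
\Dcal(p_{\pi}\exp p_{1})=\sum_{A,\rho}\sgn(\rho)\,
\alpha^{|A|-t(A)}\,m^{o}\,p_{\pi'}\exp p_{1}.
\]
Here $t(A)$ is the number of cycles of $\pi$ meeting $A$, $o$ is the
number of cycles of $\rho^{-1}\pi$ contained in $A$, and $\pi'$ is the
permutation of $E\setminus A$ induced by $\rho^{-1}\pi$.

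The right side of \eqref{e:bracket} obeys the same recursion. Given a
configuration, let $A$ be the set of edges in row $1$, and let $\rho$ be
the restriction of $\sigma$ to $A$. Then $t_{1}=t(A)$ and
$\pi'=\sigma_{2}\tau_{2}$. The cycles of $\rho^{-1}\pi$ contained in $A$
are the cycles of $\tau$ contained in $A$, and each can be placed in any
of $m$ columns. The remaining data form an arbitrary configuration for
$\pi'$ in $\bar\lambda$.
\end{proof}

The weight in \eqref{e:maps} is multiplicative over connected
components. So $G_{ij}=F_{\{i,j\}}-F_{i}F_{j}$ is the sum over connected
configurations for $\{i,j\}$.

If two edges $e,e'$ occupy the same cell, we may {\it switch} them:
\[
(\sigma,\tau,\phi)\longmapsto
\bigl(\sigma\cdot(e\,e'),\ (e\,e')\cdot\tau,\ \phi\bigr).
\]
This merges their white endpoints if these are distinct, and splits the
common endpoint otherwise; likewise for the black endpoints. F\'eray and
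\'Sniady \cite{FeSn11a} use switching to cancel the non-injective terms
at $\alpha=1$. In general it does not preserve $t$, which is why
Proposition~\ref{p:maps} does not prove \eqref{e:Hanlon}.

\section{Short cycles}
\label{short}

From now on we assume the hypotheses of Theorem~\ref{t:main} on
$\lambda$ and $K$, with $\delta$ sufficiently small in terms of $\eps$.
By \eqref{e:K}, this makes $K$ and $n^{\delta}$ as large as we please.
Put $s=\sqrt{n}$ and $g=\lceil\eps s\rceil$, so that $\lambda$ contains
a $g\times g$ square. Write $X\lesssim Y$ if $|X|\leq n^{C\delta}Y$ for
an absolute constant $C$. Then $K^{K}$, $B^{K}$ and $\eps^{-K}$ are all
$\lesssim1$. We call $i\in I$ {\it short} if $k_{i}\leq K$.

\subsection{One and two cycles}

The {\it order} of a configuration is the number of lines that it meets.
For $d\leq2K$ edges, we will use two counts. First, the number of
configurations of order at most $v$ is $\lesssim s^{v}$, as one sees by
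choosing the map, then which vertices share a line, and then the lines.
Second, a given map with $v$ vertices can be placed in the square, with
all its vertices on distinct lines, in at least
$(g/2)^{v}\gtrsim s^{v}$ ways.

An {\it $i$-tree} is an injective configuration for $\{i\}$ whose map is
a tree. Let $T_{i}$ be the number of $i$-trees.

\begin{lemma}\label{l:one}
Let $i$ be short and $k=k_{i}$. The coefficients of
$a^{0},\ldots,a^{k-1}$ in $F_{i}$ are positive and $\gtrsim s^{k+1}$.
Moreover,
\[
F_{i}(1)\leq T_{i}\lesssim s^{k+1},
\]
and the number of $i$-trees using a given cell is $\lesssim s^{k-1}$.
\end{lemma}

\begin{proof}
A map with one face is either a tree, with $k+1$ vertices, or has at
most $k-1$ vertices. The two upper bounds for numbers of trees follow,
since prescribing the cell of an edge prescribes two lines.

For a tree, $t_{j}$ is the number of components of $E_{j}$ which meet
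row $j$. So a configuration of order $k+1$ has $t=V_{\circ}$ and
contributes $+a^{k-V_{\circ}}$ to \eqref{e:maps}. Every value
$1\leq V_{\circ}\leq k$ occurs, and the number of configurations of
smaller order is $\lesssim s^{k}$. This proves the first assertion.

It remains to show that $F_{i}(1)\leq T_{i}$. Suppose first that
$k\leq3$. In a non-injective configuration, switch the lexicographically
first pair $e,e'$ which share a cell. If $E_{j}$ contains $e$ and $e'$,
then $\sigma_{j}\tau_{j}$ is unchanged. Otherwise $|E_{j}|\leq1$. So $t$
is preserved, and the non-injective terms cancel. The remaining maps are
trees, being connected simple bipartite graphs with at most three edges.

Now let $k\geq4$. A configuration of order $k$ is a tree in which
exactly one pair of vertices share a line. It is injective unless these
two vertices have a common neighbor, in which case exactly one pair of
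edges share a cell. Switching those edges gives another non-injective
tree of order $k$, whose exceptional pair of vertices has the other
color. A black pair gives $t=V_{\circ}$ and the sign $+$. A white pair
with a common neighbor gives $t=V_{\circ}-1$ and the sign $-$. So these
terms cancel at $a=1$. Consequently
\[
F_{i}(1)\leq T_{i}-T_{i}^{-}+n^{C\delta}s^{k-1},
\]
where $T_{i}^{-}$ counts the $i$-trees of order $k$ with sign $-$.

Take a path with four edges and white ends, and attach $k-4$ black
leaves to it. Place the two ends in one row of the square, the middle
white vertex in a later row, and the $k-2$ black vertices in distinct
columns. The result is injective and has $t=2=V_{\circ}-1$. Hence
$T_{i}^{-}\gtrsim s^{k}$, which outweighs the error term.
\end{proof}

\begin{lemma}\label{l:two}
Let $i\neq j$ be short, and let $X_{ij}$ be the number of pairs
consisting of an $i$-tree and a $j$-tree with a cell in common. Then
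\[
-G_{ij}(1)-X_{ij}\gtrsim s^{k_{i}+k_{j}}.
\]
\end{lemma}

\begin{proof}
Put $d=k_{i}+k_{j}$. A connected map with $d$ edges and two faces has at
most $d$ vertices. Equality means that it is planar, and then it has
exactly one circuit. Let $Y$ be the number of connected planar
configurations for $\{i,j\}$.

Consider a connected configuration of order $d$, and let $l$ be the
first row containing a white vertex of the circuit. That vertex meets
two faces of $E_{l}$, so $t_{l}=2$. A white vertex in an earlier row is
off the circuit and contributes $1$ to $t$. So does a white vertex in a
later row $l'$, since $E_{l'}$ is a forest. Thus $t=V_{\circ}+1$, the
sign in \eqref{e:maps} is $-$, and
\[
G_{ij}(1)+Y\lesssim s^{d-1}.
\]

Given an intersecting pair of trees, choose an edge $e$ of the first and
an edge $e'$ of the second in the same cell, and switch them. The result
is connected, has $d$ vertices, and has $\{e,e'\}$ as its circuit. We
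can therefore recover the pair. So at least $X_{ij}$ of the
configurations counted by $Y$ have a circuit of length $2$.

There is also a plane map consisting of a circuit of length $4$, with
$k_{i}-2$ leaves inside and $k_{j}-2$ leaves outside. It has at least
$g^{d}$ placements. Hence $Y\geq X_{ij}+g^{d}$, and the lemma follows.
\end{proof}

\subsection{Many cycles}

Write $f_{S}=F_{S}(1)$ and $\xi_{ij}=X_{ij}/(T_{i}T_{j})$. By the last
two lemmas, we can fix $\Lambda=n^{C\delta}$, with $C\geq1$ absolute, so
that the following hold for all short $i\neq j$.
\begin{itemize}
\item[(E1)] The coefficients of $a^{0},\ldots,a^{k_{i}-1}$ in $F_{i}$
are at least $v_{i}/\Lambda$, and $f_{i}\leq T_{i}$.
\item[(E2)] At most $\Lambda T_{i}/n$ of the $i$-trees use a given cell,
and $\xi_{ij}\leq\Lambda/n$.
\item[(E3)] $-G_{ij}(1)/(f_{i}f_{j})\geq\xi_{ij}+1/(\Lambda n)$.
\end{itemize}
For a set $D$ of cells, let $T_{S}(D)$ be the number of ways to choose
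an $i$-tree for each $i\in S$ so that these trees are disjoint from each
other and from $D$. We write $\preceq$ for coefficientwise inequality.

\begin{prop}\label{p:many}
Let $S$ be a set of $R$ short indices, and let $D$ be a set of cells
with $R+|D|\leq n/\Lambda^{6}$. Then
\begin{equation}\label{e:half}
0\preceq\tfrac12F_{i}F_{P\setminus i}\preceq F_{P}
\qquad\text{for all $i\in P\subseteq S$},
\end{equation}
and
\begin{equation}\label{e:gain}
T_{S}(D)\geq f_{S}\exp\Bigl(\frac{R(R-1)}{4\Lambda n}-|D|\Bigr).
\end{equation}
\end{prop}

\begin{proof}
The constants in $O(\cdot)$ are absolute in this proof. Let
$P'\subseteq S$ have $r\geq2$ elements. By (E1), the coefficients of
$\prod_{j\in P'}F_{j}$ in degrees $0,\ldots,d_{P'}-r$ are at least
$\Lambda^{-r}\prod_{j\in P'}v_{j}$. So \eqref{e:bounds} gives
\begin{equation}\label{e:relative}
\pm G_{P'}\preceq(2r\Lambda^{2}/n)^{r-1}\prod_{j\in P'}F_{j}.
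\end{equation}

We prove \eqref{e:half} by induction on $|P|$. Put $Q=P\setminus i$,
$b=|Q|$ and $x=b\Lambda^{2}/n\leq\Lambda^{-4}$. Expand $F_{P}$ by
\eqref{e:cumulant}. For $i\in P'\subseteq P$ with $|P'|=l+1$, the
inductive hypothesis gives
\[
F_{P\setminus P'}\prod_{j\in P'\setminus i}F_{j}\preceq2^{l}F_{Q}.
\]
By \eqref{e:relative}, the terms with a given $l\geq1$ are therefore
bounded coefficientwise, in absolute value, by
\[
\binom{b}{l}\Bigl(\frac{4(l+1)\Lambda^{2}}{n}\Bigr)^{l}F_{i}F_{Q}
\preceq(22x)^{l}F_{i}F_{Q}.
\]
The term with $l=0$ is $F_{i}F_{Q}$. This proves \eqref{e:half}, and
also that $f_{P}=(1+O(x))f_{i}f_{Q}$. Now keep the terms with $l=1$,
apply the last estimate to $f_{Q}$, and use (E3):
\begin{equation}\label{e:upper}
\begin{aligned}
\frac{f_{P}}{f_{i}f_{Q}}
&=1+\sum_{j\in Q}\frac{G_{ij}(1)}{f_{i}f_{j}}\cdot
\frac{f_{j}f_{Q\setminus j}}{f_{Q}}+O(x^{2})\\
&\leq1-\sum_{j\in Q}\xi_{ij}-\frac{b}{\Lambda n}+O(x^{2}).
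\end{aligned}
\end{equation}

Next put $y=|D|\Lambda/n\leq\Lambda^{-5}$. Add an $i$-tree to a disjoint
family indexed by $Q$, and discard the result if the new tree meets $D$
or another tree. By (E2),
\[
T_{P}(D)\geq(1-y)\,T_{i}\,T_{Q}(D)
-\sum_{j\in Q}X_{ij}\,T_{Q\setminus j}(D).
\]
Since $\sum_{j}\xi_{ij}\leq x$, induction gives
$T_{P}(D)\geq(1-y-2x)T_{i}T_{Q}(D)$. Applying this bound to $Q$ and
substituting once more, we find
\begin{equation}\label{e:lower}
\frac{T_{P}(D)}{T_{i}\,T_{Q}(D)}\geq
1-\sum_{j\in Q}\xi_{ij}-2y-O(x^{2}).
\end{equation}

Take logarithms in \eqref{e:upper} and \eqref{e:lower}. We have
$f_{i}\leq T_{i}$ and $x^{2}\leq b/(\Lambda^{2}n)$, and $\Lambda$ is
large, so
\[
\log\frac{T_{P}(D)}{f_{P}}-\log\frac{T_{Q}(D)}{f_{Q}}
\geq\frac{b}{2\Lambda n}-3y.
\]
Sum this along a maximal chain of subsets of $S$. Since $3Ry\leq|D|$, we
obtain \eqref{e:gain}.
\end{proof}

Further cycles, of any length, can be added at a cost that does not
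depend on $S$.

\begin{lemma}\label{l:long}
Suppose that $|I|\leq n/\Lambda^{6}$. If $S,U\subseteq I$ are disjoint
and $S$ consists of short indices, then
\[
\|F_{S\cup U}\|\leq f_{S}\prod_{j\in U}2v_{j}.
\]
\end{lemma}

\begin{proof}
For $U=\emptyset$ this follows from \eqref{e:half}. Otherwise expand
$F_{S\cup U}$ by \eqref{e:cumulant} at some $i\in U$, and use induction
on $|U|$. By (E1) and \eqref{e:half},
\[
f_{S\setminus P}\prod_{j\in P\cap S}v_{j}
\leq(2\Lambda)^{|P\cap S|}f_{S}.
\]
With \eqref{e:bounds}, this shows that a term with $|P|=l+1$ has norm at
most $\frac12(4(l+1)\Lambda/n)^{l}$ times the claimed bound. The sum of
these factors over $P$ is at most
$\frac12\sum_{l\geq0}(22|I|\Lambda/n)^{l}\leq1$.
\end{proof}

\section{Latin squares and rook paths}
\label{Latin}

Given a set $D$ of cells, form a directed graph whose vertices are the
lines, with two opposite arcs between the row and the column of each
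cell of $D$. A pair $(\sigma,\tau)$ of row and column permutations of
$D$ matches the incoming arcs with the outgoing arcs at each vertex. It
is thus the same thing as a decomposition of the arcs into closed
trails. A cycle of $\sigma\tau$ of length $l$ corresponds to a trail
with $2l$ arcs, which we say has {\it length} $l$. Two trails with a
common vertex can be {\it spliced} there. This multiplies $\sigma$ or
$\tau$ by a transposition.

Fix $h=\lceil100/\eps\rceil$. Call a list of integers {\it homogeneous}
if its entries are all at least $h^{2}$, or are all equal to one integer
in the range $[2,h^{2})$. From here on, constants in $O(\cdot)$ may
depend on $\eps$.

\begin{lemma}\label{l:Latin}
Let $(l_{1},\ldots,l_{r})$ be homogeneous, with sum $k$ sufficiently
large in terms of $h$. Any square of cells of side at least
$6h^{2}\sqrt{k}$ contains a set $D$ of $k$ cells, meeting its first row,
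which is the image of at least $k^{(1-5/h)k}$ injective configurations
with these cycle lengths.
\end{lemma}

\begin{proof}
Let $j=h$ if the entries are at least $h^{2}$, and let $j$ be their
common value otherwise. Put $Q=\sum_{i}\lfloor l_{i}/j\rfloor$ and
$q=\lfloor\sqrt{Q}\rfloor$. We use the first $q$ rows of the square, and
$2j$ groups of $q+2$ columns. Denote column $y$ of group $c$ by $[c,y]$.

Choose Latin squares $\ell_{2},\ldots,\ell_{2j-1}$ of order $q$. For
$1\leq x_{1},x_{2}\leq q$, define $x_{b+1}=\ell_{b}(x_{1},x_{b})$, and
form the closed trail
\[
x_{1}\rightarrow[1,x_{2}]\rightarrow x_{3}\rightarrow[2,x_{4}]
\rightarrow\cdots\rightarrow x_{2j-1}\rightarrow[j,x_{2j}]
\rightarrow x_{1}.
\]
As $(x_{1},x_{2})$ varies, each of the pairs $(x_{1},x_{b})$ with $b>1$,
and hence each of the pairs $(x_{b},x_{b+1})$, takes every value exactly
once. So these $q^{2}$ trails decompose the arcs of $j$ blocks of
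$q\times q$ cells. Different Latin squares give different
decompositions. For $x_{2}\in\{q+1,q+2\}$, define further trails by the
same display, with $x_{b+2}=x_{b}$.

List the trails in order of increasing $x_{2}$, letting $x_{1}$
alternately increase and decrease. Consecutive trails then share a
vertex. Keep the first $Q$ of them, noting that
$q^{2}\leq Q\leq q^{2}+2q$. Divide these into consecutive runs of
$\lfloor l_{i}/j\rfloor$ trails, and splice each run into one trail.
Bring its length up to $l_{i}$ by splicing in fewer than $j$ trails of
length $1$. For these we use the cells in row $x_{1}$ and columns
$[j+1,x_{2}],[j+2,x_{2}],\ldots$, where $(x_{1},x_{2})$ indexes the
first trail of the run.

The set $D$ of cells used does not depend on the Latin squares. The last
step is reversible, and the earlier splicing involves $Q-r$
transpositions. So each resulting pair $(\sigma,\tau)$ arises at most
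$k^{2(Q-r)}$ times. There are at least
$q!^{2q}/q^{q^{2}}\geq(q/8)^{q^{2}}$ Latin squares of order $q$
\cite[Thm.~17.2]{vLW}, and $k/2h^{2}\leq Q\leq k$. The number of pairs
obtained is therefore at least
\[
k^{(j-1)Q-2(Q-r)}\exp(-O(k)).
\]
If the entries are at least $h^{2}$, then $Q\geq k/h-k/h^{2}$, and the
exponent is at least $(h-3)Q\geq(1-4/h)k$. Otherwise $Q=r=k/j$. Each
pair then gives at least $Q!$ configurations, for a total of at least
$k^{k}\exp(-O(k))$.
\end{proof}

The next construction gives fewer configurations, but it can cover the
whole of the rest of the diagram.

\begin{lemma}\label{l:rook}
Let $D$ be a set of cells outside the first two columns of $\lambda$.
Let $l_{1},\ldots,l_{r}$ be positive integers, $r\geq1$, with sum
$b\leq n-|D|$. There are at least
\[
(r-1)!\;b!\;L^{-b-r-2L}
\]
injective configurations with these cycle lengths which avoid $D$ and
whose first cycle meets row $1$.
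\end{lemma}

\begin{proof}
Take the first $b$ cells of $\lambda\setminus D$ in lexicographic order,
and let $b_{x}$ of them lie in row $x$. Each occupied row includes its
cell in column $1$, and its cell in column $2$ if $b_{x}\geq2$. The rows
with $b_{x}=1$ come last.

List these cells row by row. In the rows with $b_{x}\geq2$, begin and
end in columns $1$ and $2$, in alternating directions, so that the last
such row ends in column $1$. Order the other cells of each row
arbitrarily. Consecutive cells in the list then share a line. The number
of lists is at least $L^{-2L}\prod_{x}b_{x}!\geq b!\,L^{-b-2L}$.

Cut the list into labelled segments of sizes $l_{i}$, starting with
$l_{1}$ and taking the others in any order. The family of segments
determines our choices up to the relative order of the segments which
start in the same row. So each family arises at most $L^{r}$ times.

Within a segment, make each maximal run of cells in one row a cycle of
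$\sigma$, and each maximal run in one column a cycle of $\tau$. The
resulting map is connected, with $l_{i}$ edges and $l_{i}+1$ vertices.
It is thus a tree, and $\sigma\tau$ is an $l_{i}$-cycle, which we root
at the first cell of the segment. The segment can be recovered by
following the runs from this root.
\end{proof}

\section{Proof of the theorem}
\label{proof}

We prove \eqref{e:target}. Put $d=d_{I}$, $r=|I|$, and
\[
c=(\eps/24h^{2})^{2},\qquad\eta=c/100.
\]
Take $\delta$ so small that $\Lambda^{6}\leq n^{\eta}$. By \eqref{e:K},
we then have $800B\leq n^{\delta}\leq n^{\eta}$.

\subsection{The case $d\leq n^{1-\eta}$}

Let $S$ be the set of all short indices, $U=I\setminus S$, $R=|S|$ and
$k=d_{U}$. The hypotheses of Proposition~\ref{p:many} and
Lemma~\ref{l:long} hold for any set $D$ of $k$ cells. Under condition
(a), $U$ is empty and
\[
\|F_{I}\|=f_{S}\leq T_{S}(\emptyset)\leq M_{I}.
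\]

Suppose now that $U$ is not empty. Since $|U|\leq k/K\leq\delta k$,
Lemma~\ref{l:long} gives
\[
\|F_{I}\|\leq f_{S}\,s^{k+|U|}(800B)^{k}\leq f_{S}\,n^{(1/2+2\delta)k}.
\]
If $D$ is the image of $M$ injective configurations for $U$, then
$M_{I}\geq M\,T_{S}(D)$. By \eqref{e:gain}, it suffices to find a $D$
for which
\begin{equation}\label{e:suffices}
\log M+\frac{R(R-1)}{4\Lambda n}\geq k+(\tfrac12+2\delta)\,k\log n.
\end{equation}

Under (b), apply Lemma~\ref{l:Latin} in the $g\times g$ square. This is
allowed because $K\geq h^{2}$ and $n^{1/2+\eps}\leq k\leq n^{1-\eta}$.
It gives
\[
\log M\geq(1-5/h)(\tfrac12+\eps)\,k\log n
\geq(\tfrac12+\tfrac{\eps}{2})\,k\log n,
\]
which implies \eqref{e:suffices}.

If (c) holds and (b) fails, then $k<n^{1/2+\eps}$ and
$R\geq n^{3/4+\eps}/2K$. The second term on the left of
\eqref{e:suffices} is then $\gtrsim n^{1/2+2\eps}$, and exceeds the
right side. We need only $M\geq1$, which Lemma~\ref{l:rook} provides.

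\subsection{The case $d>n^{1-\eta}$}

Put $k_{0}=\lceil cd\rceil$. We first extract a homogeneous list with
sum $k$, where $k_{0}\leq k\leq2k_{0}$.

If some part exceeds $k_{0}$, cut a piece of size $k_{0}$ from it and
use the list $(k_{0})$. Otherwise, sort the parts into fewer than
$h^{2}$ homogeneous classes. One class has sum at least
$d/h^{2}\geq k_{0}$, and we use a minimal sublist of it with sum at
least $k_{0}$. In either case, what remains is a list of
$r'\geq\max(1,r-k/2)$ positive integers with sum $b=d-k$. If a part was
cut, we put its remainder first.

By the choice of $c$, we have $6h^{2}\sqrt{k}\leq g-2$. Apply
Lemma~\ref{l:Latin} in the square formed by rows $1,\ldots,g-2$ and
columns $3,\ldots,g$. Then apply Lemma~\ref{l:rook} to the remaining
list. If a part was cut, its two trails both pass through row $1$. We
splice them there and discard one root, an operation which is at most
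$n^{3}$-to-one. Since $h\geq100$, we obtain
\[
M_{I}\geq n^{-3}\,k^{0.95k}\,(r'-1)!\;b!\;L^{-b-r'-2L}.
\]

We have $x!\geq d^{x}\exp(-d)$ for all $x$. Also $L\log L=O(d)$,
$d/L\geq s\,n^{-2\eta}$ and $k^{0.95}\geq n^{0.9}$. Hence
\[
M_{I}\geq n^{0.9k-4\eta d}\,s^{b+r'}\exp(-O(d)).
\]
Now $b+r'\geq d+r-3k/2$ and $k\geq100\eta d$, so
\[
M_{I}\geq s^{d+r}\,n^{0.15k-4\eta d}\exp(-O(d))
\geq s^{d+r}\,n^{11\eta d}\exp(-O(d)).
\]
On the other hand, the first bound in \eqref{e:bounds} gives
\[
\|F_{I}\|\leq s^{d+r}(400B)^{d}\leq s^{d+r}\,n^{\eta d}.
\]
As $n$ is large, \eqref{e:target} follows. By Lemma~\ref{l:equivalence},
Theorem~\ref{t:main} is proved. \qed

\section{Random diagrams and signs}
\label{consequences}

\begin{cor}\label{c:random}
For every $\eps\in(0,\frac14)$ there is a $\delta>0$ such that the
following is true with probability tending to $1$, when $\lambda$ is a
uniform or Plancherel random partition of $n\rightarrow\infty$. Hanlon's
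conjecture holds at $(\lambda,\mu)$ for all but at most
$\exp(n^{1/4+\eps})$ partitions $\mu$. Any exceptional $\mu$ has a part
greater than $\delta\log n/(2\log\log n)$, and more than
$n-n^{3/4+\eps}$ parts equal to $1$.
\end{cor}

\begin{proof}
Under either measure, with probability tending to $1$, the diagram
contains a square of side at least $\frac12\sqrt{n}$, and
$L\leq\sqrt{n}\log n$. See \cite{ErLe41,Ver96} for the uniform measure
and \cite{LoSh77,VeKe77} for the Plancherel measure. Apply
Theorem~\ref{t:main} with $B=\log n$ and
$K=\lfloor\delta\log n/(2\log\log n)\rfloor$.

An exceptional $\mu$ violates (a), (b) and (c). It is determined by the
multiplicities of $1,\ldots,K$ and by a partition of size less than
$n^{1/2+\eps}$. There are at most
$(n+1)^{K}\exp(O(n^{1/4+\eps/2}))$ possibilities.
\end{proof}

\begin{cor}\label{c:signs}
In the setting of Theorem~\ref{t:main}, suppose that no part of $\mu$
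exceeds $K$, and that the parts exceeding $1$ have sum at most
$n^{1-\eps}$. Then for $0\leq j\leq n-l(\mu)$, the coefficient of
$\alpha^{j}$ in $\theta^{\lambda}_{\mu}$ is non-zero and has the sign
$(-1)^{n-l(\mu)-j}$.
\end{cor}

\begin{proof}
Since $\eta\leq\eps$, we may apply \eqref{e:half}, which gives
$F_{I}\succeq2^{-|I|}\prod_{i}F_{i}$. By (E1), this product has positive
coefficients in all degrees up to $d_{I}-|I|=n-l(\mu)$.
\end{proof}

\begin{remark}
Fix $\eps$, $B$ and the parts of $\mu$ greater than $1$, and let
$n\rightarrow\infty$. The configurations of order $d+r$ are injective
forests, and they have the sign $+$ in \eqref{e:maps}. Their number has
order of magnitude $s^{d+r}$, and there are $O(s^{d+r-1})$ others. Hence
\[
\|\theta^{\lambda}_{\mu}\|/N^{\lambda}_{\mu}\longrightarrow1.
\]
This shows why the remaining cycle types need a new argument. Our
estimates lose a factor exponential in the total length $k$ of the long
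cycles. Conditions (b) and (c) are two ways to pay for that loss, and in
general there is no such room.
\end{remark}

\end{document}
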